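\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\lk}{lk}

\title{Knots whose stable topological four-genus\\ equals their genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a knot of genus $g$ whose signature satisfies $|\sigma(K)|<2g$. Baader asked whether the stable topological $4$-genus of $K$ can be equal to $g$. We prove that it cannot, unless the symmetrized Seifert form of a minimal genus surface is divisible by two distinct primes and every non-separating curve on that surface has non-trivial Alexander polynomial. The locally flat surfaces that we construct are homotopy ribbon. For such surfaces we show that the exceptional case really occurs, so that the question has an affirmative answer: there is an algebraically slice knot of genus one whose $n$-fold connected sum bounds no homotopy ribbon surface of genus less than $n$, for any $n$. For arbitrary locally flat surfaces, the exceptional case remains open.
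\end{abstract}

\section{Introduction}

Let $K\subset S^3$ be a knot, with genus $g(K)$ and signature $\sigma(K)$. Its \emph{topological $4$-genus} $g_4(K)$ is the least genus of a locally flat, connected, oriented surface in $B^4$ with boundary $K$. This invariant is subadditive, and Livingston \cite{Li10} introduced the \emph{stable $4$-genus}
$$
\widehat g_4(K):=\lim_{n\to\infty}\frac{g_4(nK)}{n}=\inf_{n\geq 1}\frac{g_4(nK)}{n},
$$
where $nK$ is the connected sum of $n$ copies of $K$. We have $|\sigma(K)|/2\leq \widehat g_4(K)\leq g(K)$ by \cite{KT76}. Baader \cite{Ba16} asked whether the signature is the only reason for which $\widehat g_4$ can be maximal: \emph{is there a knot with $|\sigma(K)|<2g(K)$ and $\widehat g_4(K)=g(K)$?}

Baader showed that there is no such knot among those having a minimal genus Seifert surface which contains an annulus with framing $\pm1$. Baader and Lewark \cite{BL17} studied homogeneous knots, and proved in particular that $g-\widehat g_4$ is either zero or at least $1/3$ for a prime alternating knot. The main tool in this subject is Freedman's theorem that knots with Alexander polynomial $1$ are slice. Applied to subsurfaces of a Seifert surface, it produces surfaces in $B^4$ whose complement has cyclic fundamental group; see Feller and Lewark \cite{FL18}.

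In the other direction, Kim and Livingston \cite[Theorem 6.1]{KL05} used Gilmer's bound \cite{Gi82} on Casson--Gordon invariants to find algebraically slice knots of genus one for which $\widehat g_4$ is arbitrarily close to $1$. Surfaces with cyclic group give nothing better than $\widehat g_4\leq 1$ for these knots, which are therefore natural candidates for an affirmative answer.

We shall see that the problem is governed by the following integer. The \emph{content} of a Seifert surface of positive genus, with Seifert matrix $V$, is the greatest common divisor of the entries of $V+V^t$. We also need a variant of $g_4$. A locally flat surface $F\subset B^4$ bounded by $K$ is \emph{homotopy ribbon} if $\pi_1(S^3\setminus K)\to\pi_1(B^4\setminus F)$ is surjective. Ribbon surfaces and surfaces with cyclic group have this property. Minimizing over such surfaces defines $g_h(K)$ and its stable version, and $\widehat g_4\leq \widehat g_h\leq g$.

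\medskip\noindent
\textbf{Theorem I.} \emph{Let $S$ be a minimal genus Seifert surface of a non-trivial knot $K$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] the content of $S$ is $1$ or a prime power;
\item[(b)] some non-separating simple closed curve on $S$ has Alexander polynomial $1$.
\end{itemize}
Then the conditions $|\sigma(K)|=2g(K)$, $\widehat g_4(K)=g(K)$ and $\widehat g_h(K)=g(K)$ are equivalent.}
\medskip

(See Theorem \ref{th:reduction} for a more general hypothesis.) Baader's assumption forces the content to be $1$. Condition (b) holds whenever $S$ is produced by Seifert's algorithm. Condition (a) holds whenever the determinant of $K$ is less than $225^{g(K)}$; in particular, it rules out the examples of Kim and Livingston. The difficulty is that, if the content exceeds $1$, no surface with cyclic group can reduce the genus (Remark \ref{rem:noncyclic}). We compress one curve after adding copies of $S^2\times S^2$ to the ball, so as to obtain a finite-by-cyclic group, and we use many further copies of $K$ to remove these summands. Surgery over a non-abelian group was earlier used by Friedl and Teichner \cite{FT05} to construct slice disks.

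Our second result shows that the hypotheses of Theorem I cannot be omitted.

\medskip\noindent
\textbf{Theorem II.} \emph{There is an algebraically slice knot $K$, bounding a Seifert surface of genus one and content $15$, such that $g_h(nK)=n$ for every $n\geq 1$.}
\medskip

Thus Baader's question has an affirmative answer for homotopy ribbon surfaces. We do not settle it completely for arbitrary locally flat surfaces: it stays open for the knots satisfying neither (a) nor (b). For the knot of Theorem II, either $\widehat g_4(K)=g(K)$, or $g_h(nK)-g_4(nK)$ grows linearly with $n$.

The proof of Theorem II involves no signature. It uses a tower of covers whose steps are alternately $3$-groups and $5$-groups. If $nK$ bounded a surface of smaller genus, duality and cup products would force the number of summands seen by the tower to grow exponentially, whereas there are only $n$ of them. The use of arbitrary finite covers for ribbon surfaces goes back to Casson and Gordon \cite{CG86}, and towers of covers for a single prime appear in Cha's work \cite{Ch10}. Park and Powell \cite{PP22} obtained a homotopy ribbon obstruction from triple linking numbers, which are close relatives of our triple cup products.

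Sections \ref{sec:curves} and \ref{sec:forms} collect what we need about curves on Seifert surfaces and about equivariant intersection forms. Theorem I is proved in Section \ref{sec:reduction}. Section \ref{sec:rings} deals with the cohomology rings of cyclic branched covers, and Section \ref{sec:example} contains the proof of Theorem II.

\textbf{Conventions.} A \emph{curve} is an oriented simple closed curve, and we use the same letter for its homology class and its knot type. The $d$-fold cyclic branched cover of a knot $K$ is denoted by $\Sigma_d(K)$. For a Seifert surface $S$, we write $nS$ for the boundary-connected sum of $n$ copies of $S$. The equivariant intersection form on the second homotopy group of an oriented $4$-manifold is denoted by $\lambda$; it is linear in the first variable and Hermitian for the involution $\gamma\mapsto\overline\gamma:=\gamma^{-1}$.

\section{Curves on Seifert surfaces}\label{sec:curves}

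In this section, $S$ is a Seifert surface of positive genus and content $m$.

\subsection{The Seifert form}

Let $\theta(x,y):=\lk(x^+,y)$ be the Seifert form on $H_1(S)$, and let $\fr(x):=\theta(x,x)$ be the \emph{framing} of $x$. The form $\theta+\theta^t$ has odd determinant. Hence $m$ is odd, and it divides all framings. We call $S$ \emph{indefinite} if $\fr$ takes both signs, or equivalently if $|\sigma(\partial S)|$ is less than twice the genus of $S$. For $y\in H_1(S)$, set
$$
L(y):=\big\{(\theta(x,y),\theta(y,x)) : x\in H_1(S)\big\}\subset\ZZ^2 .
$$

\begin{lemma}\label{lem:lattice}
(i) As $y$ runs over a basis of $H_1(S)$, the subgroups $L(y)$ generate $\{(i,j)\in\ZZ^2: i+j\equiv 0 \bmod m\}$.

(ii) If $S$ is indefinite then, for any $x\in H_1(S)$, the integer $-\fr(x)$ is a sum of framings of non-separating curves on $S$.
\end{lemma}

\begin{proof}
The subgroup in (i) is generated by all the pairs $(\theta(x,y),\theta(y,x))$, so the sum of coordinates maps it onto $m\ZZ$. If $x$ and $y$ have intersection number $1$, the pairs associated with $(x,y)$ and $(y,x)$ differ by $\pm(1,-1)$. This proves (i).

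Primitive classes are represented by non-separating curves. So the additive monoid generated by the framings of such curves contains all values of $\fr$. A submonoid of $\ZZ$ with elements of both signs is a subgroup, and (ii) follows.
\end{proof}

\subsection{Two operations on curves}

Let $a$ be a non-separating curve on another Seifert surface $S'$, and let $y$ be a non-separating curve on $S$. Joining their left sides by a band which crosses the gluing arc once, we get a non-separating curve on $S'\natural S$ with homology class $a+y$ and knot type $a\# y$. The second operation is the following.

\begin{lemma}\label{lem:twist}
For every $d\geq1$, there is a non-separating curve $a'$ on $S'\natural S$, with homology class $a+dy$, such that $H_1(\Sigma_d(a');\ZZ/m)\simeq H_1(\Sigma_d(a);\ZZ/m)$.
\end{lemma}

\begin{proof}
Let $A\subset S$ be an annulus with core $y$. We work in a subsurface $S'\natural A$ of $S'\natural S$. Replace first $A$ by an unknotted, untwisted annulus $A_0$ with core $y_0$, so that $S'\natural A_0$ is the surface $S'$ with a hole. Push this hole $d$ times, in the appropriate direction, along a loop meeting $a$ once. This carries $a$ to a curve $a_0\subset S'\natural A_0$ with the same knot type and with homology class $a+dy_0$.

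Let $\eta$ be a meridian of the band $A_0$, so that $\lk(a_0,\eta)=\pm d$. The surface $S'\natural A$ is obtained from $S'\natural A_0$ by replacing a tubular neighborhood of $\eta$ with the exterior $E$ of the knot $y$. The meridian of $y$ is glued to the longitude $l_\eta$ of $\eta$, and the longitude of $y$ is glued to $m_\eta\pm\fr(y)\,l_\eta$, where $m_\eta$ is the meridian of $\eta$. Let $a'$ be the image of $a_0$. Then $\Sigma_d(a')$ is obtained from $\Sigma_d(a_0)$ by replacing $d$ solid tori with copies of $E$ in the same manner. Since $m$ divides $\fr(y)$, the map $H_1(\partial E;\ZZ/m)\to H_1(E;\ZZ/m)$ is surjective with kernel generated by $m_\eta$, just as for the solid torus. We conclude with the Mayer--Vietoris theorem.
\end{proof}

\section{Equivariant intersection forms}\label{sec:forms}

We describe two sources of immersed spheres, and we recall the theorem which allows one to embed them.

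\subsection{Pushed-in Seifert surfaces}

Let $S$ be an indefinite Seifert surface of content $m$. Let $X_N$ be the exterior in $B^4$ of the surface $NS$, with its interior pushed into the ball. It is known that $\pi_1(X_N)$ is infinite cyclic, generated by a meridian $t$, that $\pi_2(X_N)\simeq\ZZ[t^{\pm1}]\otimes H_1(NS)$ and that, for suitable orientations,
\begin{equation}\label{eq:pushed}
\lambda(x,y)=(1-t)\,\theta(x,y)+(1-t^{-1})\,\theta(y,x)\qquad\text{for } x,y\in H_1(NS).
\end{equation}
See \cite{Ko89} or \cite[\S5]{COT04}.

\begin{lemma}\label{lem:spare}
Let $\Gamma$ be a group containing $\langle t\rangle$, and let $r$ belong to the two-sided ideal of $\ZZ[\Gamma]$ generated by $m(1-t)$. For some $N$, there are $u,v\in\ZZ[\Gamma]\otimes_{\ZZ[t^{\pm1}]}\pi_2(X_N)$ with $\lambda(u,u)=\lambda(v,v)=0$ and $\lambda(u,v)=r$.
\end{lemma}

\begin{proof}
The elements $r$ having this property form a two-sided ideal: we can multiply $u$ and $v$ by scalars, and we can add pairs supported in different copies of $S$. Let $x,y\in H_1(S)$. By Lemma \ref{lem:lattice}(ii), there are classes $x',y'$ in sums of copies of $S$ such that $u:=(x,x',0)$ and $v:=(y,0,y')$ have framing $0$. By \eqref{eq:pushed}, our ideal contains $(1-t)i+(1-t^{-1})j$ for $(i,j)=(\theta(x,y),\theta(y,x))$. By Lemma \ref{lem:lattice}(i), the same holds for $(i,j)=(m,0)$.
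\end{proof}

\subsection{Disks in stabilized balls}

Set $Z_k:=B^4\#k(S^2\times S^2)$. A \emph{$\ZZ$-disk} in $Z_k$ is a properly embedded disk $D$ whose exterior $Y$ has infinite cyclic fundamental group; we denote by $z$ the generator given by a meridian. Such a disk is null-homologous, so it induces the zero framing on $\partial D$. The module $\pi_2(Y)$ is free of rank $2k$ over $P:=\ZZ[z^{\pm1}]$. A matrix of $\lambda$ presents the Alexander module of $\partial D$, and it specializes at $z=1$ to the intersection form of $Z_k$; see \cite[\S3]{CP23}.

\begin{lemma}\label{lem:disk}
Let $m$ be odd, and let $a$ be a knot with $H_1(\Sigma_d(a);\ZZ/m)=0$. Then $8a$ bounds a smooth $\ZZ$-disk in some $Z_k$, whose exterior contains classes $e_1,\dots,e_k,f_1,\dots,f_k\in\pi_2(Y)$ such that
$$
\lambda(e_i,e_j)\equiv0,\qquad \lambda(e_i,f_j)\equiv\delta_{ij}\qquad\text{modulo }\big(m(z-1),\,z^d-1\big).
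$$
\end{lemma}

\begin{proof}
The knot $2a$ has Arf invariant $0$, so it bounds a smooth null-homologous disk in some $Z_{k_0}$ (see \cite{CN20}). Spin surgeries along finitely many circles in the exterior kill the commutator subgroup. Each of them adds a summand $S^2\times S^2$ to the ambient manifold, and we obtain a $\ZZ$-disk. Let $B$ be its form. The boundary-connected sum of four copies is a $\ZZ$-disk for $8a$ with form $B^{\oplus4}$.

Let $R:=P/(m,z^d-1)$. The cokernel of $B$ over $R$ is $H_1(\Sigma_d(2a);\ZZ/m)=0$, so $B$ is non-singular over $R$. Since $-1$ is a sum of two squares modulo $m$, we have $B^{\oplus2}\simeq-B^{\oplus2}$ over $R$. As $2$ is invertible in $R$, the form $B^{\oplus4}$ has a hyperbolic basis over $R$. It also has one over $P/(z-1)=\ZZ$. These two bases reduce to hyperbolic bases over $\ZZ/m$. After changing the first by a matrix with entries in $\ZZ/m\subset R$, we can assume that the reductions agree. The two bases then have a common lift $(e_i,f_i)$ to $\pi_2(Y)$. The congruences follow, because $(z-1)\cap(m,z^d-1)=(m(z-1),z^d-1)$.
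\end{proof}

\subsection{The sphere embedding theorem}

We use the following case of the sphere embedding theorem \cite{FQ90,BKKPR}.

\begin{theorem}[Freedman--Quinn]\label{th:FQ}
Let $X$ be a compact connected spin $4$-manifold with polycyclic fundamental group. Let $e_i,f_i\in\pi_2(X)$, for $1\leq i\leq k$, satisfy $\lambda(e_i,e_j)=0$ and $\lambda(e_i,f_j)=\delta_{ij}$ for all $i,j$. Then the $e_i$ are represented by disjoint, locally flat embedded spheres with trivial normal bundles, which admit geometrically dual immersed spheres.
\end{theorem}

The usual hypotheses on framings and self-intersections are automatic here. Indeed, every class is represented by a framed immersion since $X$ is spin, and the self-intersection number of such an immersion is determined by $\lambda$ since $X$ is oriented.

\section{Reduction of the genus}\label{sec:reduction}

This section is devoted to Theorem I.

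\subsection{The reduction theorem}

\begin{theorem}\label{th:reduction}
Let $S$ be an indefinite Seifert surface of genus $g$ and content $m$ for a knot $K$. Assume that $S$ contains a non-separating curve $c$ such that $\fr(c)\neq0$ and $H_1(\Sigma_d(c);\ZZ/m)=0$ for every $d$ dividing a power of $m$. Then, for some $n\geq 1$, the knot $nK$ bounds a homotopy ribbon surface of genus $ng-1$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:reduction}}

We need two lemmas. The first one provides the curve to be compressed, and the second one computes the resulting group.

\begin{lemma}\label{lem:curve}
Under the assumptions of Theorem \ref{th:reduction}, there are a divisor $d$ of a power of $m$ and a non-separating curve $a$ on some $n_0S$ such that
$$
\fr(a)=0,\qquad d\,\ZZ^2\subset L(a),\qquad H_1(\Sigma_d(a);\ZZ/m)=0 .
$$
\end{lemma}

\begin{lemma}\label{lem:group}
Let $a$ be a non-separating curve with framing $0$ on a Seifert surface $S'$ of genus $g'$. If $a$ bounds a $\ZZ$-disk in $Z_k$ with exterior $Y$, then $\partial S'$ bounds a connected surface $F\subset Z_k$ of genus $g'-1$ whose exterior $X$ contains a copy of $Y$ and satisfies
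\begin{equation}\label{eq:group}
\pi_1(X)=\big\langle t,z \ \big\vert\ t z^i t^{-1}=z^j \text{ for all } (i,j)\in L(a)\big\rangle .
\end{equation}
Here $t$ is a meridian of $F$, and both $t$ and $z$ come from $\pi_1(S^3\setminus\partial S')$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:curve}]
The subgroup $L(c)$ contains $(\fr(c),\fr(c))$ and, since $c$ is non-separating, a vector $(i+1,i)$. So it has finite index in $\ZZ^2$. Write this index as $dd'$, where $d$ divides a power of $m$ and $d'$ is prime to $m$. By Lemma \ref{lem:lattice}(ii), there is a list $y_1,\dots,y_r$ of non-separating curves on $S$ which includes a basis of $H_1(S)$ and satisfies $\sum_j\fr(y_j)=-\fr(c)$.

Start with the connected sum of $d^2$ copies of $c$ on $d^2S$. For each $j$, use Lemma \ref{lem:twist} to add $dy_j$ on a new copy of $S$. The resulting curve $a$ has $H_1(\Sigma_d(a);\ZZ/m)=0$ and framing $d^2\fr(c)+d^2\sum_j\fr(y_j)=0$. By Lemma \ref{lem:lattice}(i),
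$$
L(a)=L(c)+\sum_j d\,L(y_j)\ \supset\ dd'\,\ZZ^2+dm\,\ZZ^2=d\,\ZZ^2. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:group}]
Attach a collar $S^3\times[0,1]$ to $Z_k$ along $S^3\times\{0\}$. Since $\fr(a)=0$, the disk $D$ can be thickened to $D\times[-1,1]$ so as to meet $S^3\times\{0\}$ in a neighborhood of $a$ in $S'\times\{0\}$. Consider the $3$-manifold
$$
T:=\big(S'\times[0,1]\big)\cup\big(D\times[-1,1]\big),
$$
and let $F$ be the closure of $\partial T\setminus(S'\times\{1\})$. It is connected of genus $g'-1$. The result of cutting $X$ along $T$ deformation retracts onto a copy of $Y$. The group $\pi_1(T)$ is generated by loops $x$ in $S'$, and the two push-offs of $x$ represent $z^{\theta(x,a)}$ and $z^{\theta(a,x)}$. Van Kampen's theorem gives \eqref{eq:group}, for a suitable orientation of $t$. Finally, $z$ is represented by a loop in $S^3\setminus S'$ having linking number $1$ with $a$, which exists because the class $a$ is primitive.
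\end{proof}

We now prove the theorem. Let $a$ and $d$ be given by Lemma \ref{lem:curve}. The connected sum of eight copies of $a$ is a non-separating curve on $8n_0S$, with framing $0$ and with the same subgroup $L(a)$. Apply Lemma \ref{lem:group} to the disk provided by Lemma \ref{lem:disk}. We get a surface $F\subset Z_k$ of genus $8n_0g-1$, with exterior $X$.

Let $\Gamma:=\pi_1(X)$ and let $C$ be the subgroup generated by $z$. Since $(d,0)\in L(a)$, we have $z^d=1$, so $C$ has odd order. The subgroup $L(a)$ also contains a vector $(i+1,i)$, and $m$ divides $2i+1$. Hence $i$ and $i+1$ are prime to $d$. The relation $tz^{i+1}t^{-1}=z^i$ now shows that $C$ is normal, and that $t$ normally generates $\Gamma$. In particular $\Gamma=C\rtimes\langle t\rangle$ is polycyclic, and $1-t$ generates the augmentation ideal of $\ZZ[\Gamma]$ as a two-sided ideal. Thus Lemma \ref{lem:spare} applies to every element of
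$$
\mathfrak m:=m(z-1)\,\ZZ[C].
$$

We regard the classes $e_i,f_i$ of Lemma \ref{lem:disk} as elements of $\pi_2(X)$. The elements $m(\gamma-1)$, for $\gamma\in C\setminus\{1\}$, form a $\ZZ$-basis of $\mathfrak m$, and the involution permutes them without fixed point. So any self-conjugate element of $\mathfrak m$ has the form $r+\overline r$ with $r\in\mathfrak m$. Consequently, there are $r_{ij},r'_{ij}\in\mathfrak m$ such that
$$
\lambda(e_i,e_j)=r_{ij}+\overline{r_{ji}},\qquad \lambda(e_i,f_j)=\delta_{ij}+r'_{ij}.
$$

Take the boundary-connected sum of $F$ with the pushed-in surface $NS$. This is a surface $F'\subset Z_k$ of genus $ng-1$ bounded by $nK$, where $n:=8n_0+N$. Its exterior $X'$ is the union of $X$ and $X_N$ along a solid torus with core $t$, so $\pi_1(X')=\Gamma$. For $N$ large, Lemma \ref{lem:spare} provides classes $u_{ij},v_{ij},u'_{ij},v'_{ij}\in\pi_2(X')$ of square zero such that
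$$
\lambda(u_{ij},v_{ij})=-r_{ij},\qquad\lambda(u'_{ij},v'_{ij})=-r'_{ij}.
$$
We use different copies of $S$ for different pairs. These pairs are then orthogonal to each other, and to all the $e_i$ and $f_i$. The classes
$$
\widetilde e_i:=e_i+\sum_j\big(u_{ij}+v_{ji}+u'_{ij}\big),\qquad \widetilde f_j:=f_j+\sum_i v'_{ij}
$$
satisfy $\lambda(\widetilde e_i,\widetilde e_j)=0$ and $\lambda(\widetilde e_i,\widetilde f_j)=\delta_{ij}$.

The manifold $X'\subset Z_k$ is spin, so Theorem \ref{th:FQ} represents the $\widetilde e_i$ by disjoint framed spheres in $X'$. Perform surgery on these $k$ spheres. Because of the dual spheres, this changes the fundamental group of neither $X'$ nor $Z_k$. It turns $Z_k$ into a simply connected manifold with boundary $S^3$ and Euler characteristic $1$, which is homeomorphic to $B^4$ by \cite{FQ90}. In this ball, $F'$ is a locally flat surface whose group is generated by $t$ and $z$. It is therefore homotopy ribbon. \qed

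\subsection{Proof of Theorem I}

It suffices to show that $\widehat g_h(K)<g(K)$ when $S$ is indefinite. In case (a), let $c$ be any non-separating curve with non-zero framing. For a prime $p$, the $p^r$-fold cyclic branched cover of a knot is a $\ZZ/p$-homology sphere \cite{CG86}, so Theorem \ref{th:reduction} applies.

In case (b), let $c$ be the given curve. All its cyclic branched covers are homology spheres, so Theorem \ref{th:reduction} applies if $\fr(c)\neq0$. If $\fr(c)=0$, we use the fact that $c$ bounds a locally flat $\ZZ$-disk in $B^4$ \cite[11.7B]{FQ90}. Lemma \ref{lem:group}, with $k=0$, then gives $g_h(K)<g(K)$. \qed

\begin{remark}\label{rem:noncyclic}
Assume that $m>1$. If $nK$ bounds a surface of genus $g'$ with cyclic group, the double branched cover of this surface is simply connected with second Betti number $2g'$. Hence $H_1(\Sigma_2(nK))$ is generated by $2g'$ elements. This group surjects onto $(\ZZ/m)^{2ng}$, so $g'\geq ng$.
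\end{remark}

\section{Cohomology rings of cyclic branched covers}\label{sec:rings}

We construct here the companion knots needed for Theorem II. Throughout, $\ell$ is an odd prime.

\subsection{Rigid spaces}

A \emph{cubic space} is a finite-dimensional $\FF_\ell$-vector space $U$ with a symmetric bilinear form $b$ and an alternating trilinear form $\omega$. A subspace is \emph{isotropic} if both forms vanish on it. We write $U^N$ for the orthogonal sum of $N$ copies of $U$. For a closed oriented $3$-manifold $Y$, the space $H^1(Y;\FF_\ell)$ is a cubic space with
$$
b(x,y):=\langle x\cup\beta y,[Y]\rangle,\qquad \omega(x,y,y'):=\langle x\cup y\cup y',[Y]\rangle,
$$
where $\beta$ is the Bockstein homomorphism. The classes which extend over a compact oriented $4$-manifold bounded by $Y$ form an isotropic subspace. If $H_1(Y)$ is finite and its $\ell$-primary part has exponent $\ell$, then $b$ is non-degenerate.

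We say that a non-zero cubic space $U$ is \emph{rigid} if $b$ is non-degenerate and if
\begin{itemize}
\item[(R1)] there are no non-zero subspaces $X,X'\subset U$ with $\dim X+\dim X'\geq\dim U$ and $\omega(X,X',X+X')=0$;
\item[(R2)] there is no linear automorphism $\phi$ of $U$ with $\phi^*b=-b$ and $\phi^*\omega=-\omega$.
\end{itemize}
The two results of this section are the following.

\begin{proposition}\label{prop:isotropic}
For any rigid space $U$, there is a $\delta>0$ such that, for all $N$, every isotropic subspace $A\subset U^N$ satisfies $2\dim A\leq\dim U^N-\delta N$.
\end{proposition}

\begin{proposition}\label{prop:companions}
Let $\{p,\ell\}=\{3,5\}$. There is a knot $J_p$ such that $H^1(\Sigma_p(J_p);\FF_\ell)$ is rigid and $H^1(\Sigma_\ell(J_p);\FF_p)=0$.
\end{proposition}

Proposition \ref{prop:isotropic} is similar in spirit to Kneser's theorem for products of linear codes \cite{MZ15}. Its proof starts with a filtration argument of the kind used for the slice rank of direct sums \cite{Go21}.

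\subsection{Proof of Proposition \ref{prop:isotropic}}

Set $s:=\dim U$ and $\varepsilon:=sN-2\dim A$. We must show that $N=O(\varepsilon)$, where the implied constants depend only on $U$.

\emph{Step 1.} Let $X_i\subset U$ consist of the $i$-th coordinates of those vectors of $A$ whose coordinates of index $<i$ vanish. Define $X'_i$ in the same way with the indices $>i$. Then
$$
\sum_i\dim X_i=\sum_i\dim X'_i=\dim A,\qquad b(X_i,X'_i)=0,\qquad\omega(X_i,X'_i,X_i+X'_i)=0 .
$$
Hence $\dim X_i+\dim X'_i\leq s$, with equality for all but at most $\varepsilon$ indices. By (R1), the indices with equality split into a set $I$ where $X_i=U$ and a set $I'$ where $X'_i=U$. The projections of $A$ to $U^I$ and to $U^{I'}$ are surjective, by triangularity. So $|I|$ and $|I'|$ are at most $N/2$, and therefore at least $N/2-\varepsilon$.

\emph{Step 2.} For $x,y\in U$, write $xy:=\omega(x,y,\cdot)\in U^*$, and let $w(x)$ be the rank of the map $y\mapsto xy$. We have $w(x+y)\leq w(x)+w(y)$. The inequality is strict if $xy\neq0$, because $xy=-yx$ belongs to the images of both maps.

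Let $x=(x_i)\in A$. The bilinear form $\omega(x,\cdot,\cdot)$ vanishes on $A$. It is the sum of a form of rank $\sum_{I}w(x_i)$ pulled back from $U^I$, a form of rank $\sum_{I'}w(x_i)$ pulled back from $U^{I'}$, and a form of rank at most $s\varepsilon$. Thus
\begin{equation}\label{eq:weights}
\Big|\sum_{i\in I}w(x_i)-\sum_{i\in I'}w(x_i)\Big|\leq s\varepsilon .
\end{equation}
Assume that $x,y\in A$ have disjoint supports in $I$. Applying \eqref{eq:weights} to $x$, $y$ and $x+y$, we obtain
\begin{equation}\label{eq:support}
\#\{i\in I' : x_iy_i\neq0\}\leq 3s\varepsilon .
\end{equation}

\emph{Step 3.} Choose a linear section of $A\to U^I$. Its image $A'$ has codimension $O(\varepsilon)$ in $A$, and $A'=\bigoplus_{j\in I}A_j$ where $A_j$ is the image of the $j$-th factor. Let $A_{ij}\subset U$ be the projection of $A_j$ to the coordinate $i\in I'$.

Split $I$ into two parts uniformly at random, and choose $x$ and $y$ uniformly in the two corresponding sums of the $A_j$. If $A_{ij}A_{ij'}\neq0$ for some $j\neq j'$, then $x_iy_i\neq0$ with probability at least $\frac12(1-\frac1\ell)^2$. By \eqref{eq:support}, there are only $O(\varepsilon)$ such indices $i$. Moreover, the cokernel of $A'\to U^{I'}$ has dimension $O(\varepsilon)$, so $\sum_jA_{ij}=U$ for all but $O(\varepsilon)$ indices $i\in I'$.

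For each of the remaining $i\in I'$, condition (R1) shows that exactly one $A_{ij}$ is non-zero. In other words, there are $j(i)\in I$ and an automorphism $\phi_i$ of $U$ such that $x_i=\phi_i(x_{j(i)})$ for all $x\in A'$. The bound on the cokernel also shows that $i\mapsto j(i)$ becomes injective after discarding $O(\varepsilon)$ further indices. We are left with $N/2-O(\varepsilon)$ disjoint pairs $\{j(i),i\}$.

\emph{Step 4.} The vectors of $A'$ which vanish outside these pairs form an isotropic subspace of codimension $O(\varepsilon)$ in the orthogonal sum of the graphs of the $\phi_i$. Filter this subspace as in Step 1, taking the graphs as coordinates. For all but $O(\varepsilon)$ pairs, both of the resulting subspaces are the whole graph, so $b$ and $\omega$ vanish on that graph. This is forbidden by (R2). Hence there are only $O(\varepsilon)$ pairs, and $N=O(\varepsilon)$. \qed

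\subsection{Proof of Proposition \ref{prop:companions}}

The cyclotomic polynomial $\Phi_p$ is irreducible modulo $\ell$. Let $\KK:=\FF_\ell[\zeta]$ be the field generated by one of its roots; its degree is $p-1\leq4$. By Seifert's realization theorem, there is a knot $J^0$ with Alexander polynomial
$$
2\Phi_3(t)-5t\quad\text{if }p=3,\qquad\qquad \Phi_5(t)-6t^2\quad\text{if }p=5 .
$$
The orders of $H_1(\Sigma_p(J^0))$ and $H_1(\Sigma_\ell(J^0))$ are $5^2$ and $11^2$ in the first case, and $6^4$ and $7^2$ in the second. The $\ell$-primary part of $H_1(\Sigma_p(J^0))$ is a module over $\ZZ[t]/(\Phi_p)$ of order $\ell^{p-1}$, so it is isomorphic to $\KK$. Therefore $U:=H^1(\Sigma_p(kJ^0);\FF_\ell)$ is a $\KK$-vector space on which a generator of the deck group acts by $\zeta$. The form $b$ is invariant and non-degenerate. Set $s:=\dim_{\FF_\ell}U=(p-1)k$.

We claim that, for $k$ large, there is an invariant alternating trilinear form $\omega$ such that $(U,b,\omega)$ is rigid. Choose $\omega$ uniformly at random among the invariant forms.

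If (R1) fails, there are subspaces $X,X'$ of dimensions $j$ and $s-j$, with $1\leq j\leq s/2$, such that $\omega(X,X',X')=0$. For each $j$ there are at most $\ell^{2js}$ pairs of subspaces of these dimensions. Fix one, and assume that $s\geq32$. We can pick $\lceil j/8\rceil$ vectors $x_\alpha\in X$ and $r:=\lfloor s/32\rfloor$ vectors $y_\gamma\in X'$ which together are independent over $\KK$. Let $*$ be the automorphism of $\KK$ sending $\zeta$ to $\zeta^{-2}$, and let $\xi\in\KK$ have non-zero trace. The $\FF_\ell$-trilinear form $(\kappa_1,\kappa_2,\kappa_3)\mapsto\operatorname{Tr}(\xi\kappa_1\kappa_2\kappa_3^*)$ on $\KK$ is invariant, and it is non-zero at $(1,1,1)$. Complete our vectors to a $\KK$-basis of $U$, apply this form to three coordinates, and antisymmetrize. This shows that the values $\omega(x_\alpha,y_\gamma,y_{\gamma'})$, for $\gamma<\gamma'$, can be prescribed independently. So (R1) fails with probability at most
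$$
\sum_{j\geq1}\ell^{\,2js-\frac j8\binom r2},
$$
which tends to $0$ as $k\to\infty$.

The form $b$ induces a non-degenerate quadratic form $Q_b$ on $\Lambda^3U^*$. Since $p\neq\ell$, it remains non-degenerate on the subspace of invariant forms. Hence $Q_b(\omega)\neq0$ with probability at least $1-2/\ell\geq1/3$. In that event (R2) holds, because $Q_{-b}(-\omega)=-Q_b(\omega)$. This proves the claim.

It remains to realize $\omega$. Recall that the Borromean surgery along a $Y$-graph in a closed oriented $3$-manifold preserves the homology and the linking form \cite{Ma87}, and that it changes the triple cup product by $\pm h_1\wedge h_2\wedge h_3$, where the $h_i$ are the homology classes of the leaves (see \cite{Ma03}). Any three classes $h_i\in H_1(\Sigma_p(kJ^0))$ are the leaves of a lift of some $Y$-graph in the knot exterior, whose own leaves have linking number $0$ with the knot. By changing crossings of this graph with itself and adjusting its framings, we can make it trivial in $S^3$. The surgery then yields a new knot in $S^3$. Each of its cyclic branched covers is obtained by surgery along the lifts of the graph, so the homology and linking form of the cover are unchanged. The triple cup product on $U$ changes by the sum of the translates of $\pm h_1\wedge h_2\wedge h_3$. As $p$ is invertible in $\FF_\ell$, these sums generate all invariant forms. A finite sequence of such surgeries therefore produces $J_p$. \qed

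\section{A knot of content fifteen}\label{sec:example}

We can now define the knot of Theorem II and bound the genus of its multiples.

\subsection{The construction}

Let $K^0$ be the boundary of a disk with two bands having Seifert matrix
$$
\begin{pmatrix}0&8\\7&0\end{pmatrix}.
$$
For $M\geq1$, let $K_M$ be obtained by tying the knot $J:=M(J_3\#J_5)$ into both bands, without changing their framings. The Seifert matrix is unchanged, so $K_M$ is algebraically slice and the content is $15$. Theorem II is a consequence of the following.

\begin{theorem}\label{th:example}
If $M$ is large enough, then $g_h(nK_M)=n$ for all $n\geq1$.
\end{theorem}

Set $\Sigma:=\Sigma_2(K_M)$ and $\Sigma^0:=\Sigma_2(K^0)$. The manifold $\Sigma$ is obtained from $\Sigma^0$ by replacing neighborhoods of the four lifts of the band meridians with copies of the exterior $E_J$ of $J$. The meridians of these copies generate $H_1(\Sigma)\simeq(\ZZ/15)^2$. There is a constant $c$, independent of $M$, such that $\pi_1(\Sigma^0)$ is generated by $c$ elements and $\pi_1(\Sigma)$ by $cM$ elements. We fix a $\delta>0$ for which Proposition \ref{prop:isotropic} holds for both rigid spaces of Proposition \ref{prop:companions}.

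\subsection{Proof of Theorem \ref{th:example}}

Assume that $nK_M$ bounds a homotopy ribbon surface of genus at most $n-1$, and let $W$ be the double cover of $B^4$ branched along it. Then $\partial W$ is the connected sum of $n$ copies of $\Sigma$, the map $\pi_1(\partial W)\to\pi_1(W)$ is surjective, and $\chi(W)\leq2n-1$.

Let $\ell_0,\ell_1,\dots$ be the sequence $3,5,3,5,\dots$ Define normal subgroups of finite index in $G_0:=\pi_1(W)$ by
$$
G_{k+1}:=\ker\big(G_k\longrightarrow H_1(G_k;\FF_{\ell_k})\big).
$$
We call a summand $\Sigma$ of $\partial W$ \emph{active at stage $k$} if the image of its fundamental group is not contained in $G_k$. Let $a_k$ be the number of such summands, so that $0=a_0\leq a_1\leq\cdots\leq n$.

\begin{lemma}\label{lem:growth}
We have $a_1\geq1$ and, for all $k\geq1$,
\begin{equation}\label{eq:growth}
\frac{\delta M}{5}\,(a_k-a_{k-1})\ \leq\ 4a_{k+1}+c\,a_k+cM\,a_{k-1}.
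\end{equation}
\end{lemma}

This lemma implies the theorem. Indeed, set $\delta':=\delta/5$ and $\kappa:=2(c+\delta')/\delta'>1$, and take $M$ so large that $\delta'M/2-c\geq4\kappa$. This choice does not depend on $n$. If $a_k\geq\kappa a_{k-1}$, which is the case for $k=1$, then \eqref{eq:growth} gives
$$
4a_{k+1}\geq(\delta'M-c)\,a_k-(c+\delta')M\,a_{k-1}\geq(\delta'M/2-c)\,a_k\geq4\kappa\,a_k .
$$
By induction $a_k\geq\kappa^{k-1}$ for all $k\geq1$, which contradicts $a_k\leq n$.

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Fix $k\geq0$, and take all cohomology groups with coefficients in $\FF_\ell$, where $\ell:=\ell_k$. Let $W_k\to W$ be the cover corresponding to $G_k$, let $D$ be its degree, and set $Y_k:=\partial W_k$. The manifold $Y_k$ is connected and $\pi_1(Y_k)\to\pi_1(W_k)$ is surjective. Hence $H^3(W_k)=0$, and $A:=H^1(W_k)$ embeds in $H^1(Y_k)$ as an isotropic subspace. By duality, $\dim H^2(W_k,Y_k)=\chi(W_k)-1+\dim A$. The exact sequence of the pair now gives
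\begin{equation}\label{eq:half}
\dim H^1(Y_k)\ \leq\ 2\dim A+\chi(W_k)-1\ <\ 2\dim A+2nD .
\end{equation}
For $k=0$ the left-hand side is $2n$. So $A\neq0$, which means that $a_1\geq1$.

Assume that $k\geq1$, and set $p:=\ell_{k-1}$. The manifold $Y_k$ is a connected sum of covers of the $n$ summands, of total degree $D$ over each summand, and of copies of $S^1\times S^2$. If the group of the $i$-th summand has an image of order $D_i$ in $G_0/G_k$, the number of copies of $S^1\times S^2$ is $(n-1)D-\sum_iD/D_i+1\leq Da_k$. We examine the contributions of three kinds of summands to $H^1(Y_k)$.

\begin{itemize}
\item A summand which is not active at stage $k$ lifts to $D$ copies of $\Sigma$, and it contributes $2D$ to the dimension. If it is still not active at stage $k+1$, every class of $A$ vanishes on these copies.

\item A summand which is active at stage $k-1$ contributes at most $cMD$, since its group is generated by $cM$ elements.

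\item Consider one of the $a_k-a_{k-1}$ other summands. The image of its group in $G_0/G_k$ is a non-trivial elementary abelian $p$-group. So each of its four copies of $E_J$ lifts either to $D$ copies of $E_J$, or to $D/p$ copies of the $p$-fold cyclic cover $\widetilde E_J$, and the second case occurs at least once. Each copy of $\widetilde E_J$ supports the classes
$$
H^1(\widetilde E_J,\partial\widetilde E_J)\simeq H^1(\Sigma_p(J))\simeq U^M,
$$
where $U:=H^1(\Sigma_p(J_p))$ is rigid; recall that $H^1(\Sigma_p(J_\ell))=0$. Replacing all lifts of $E_J$ by solid tori gives a $D$-fold cover of $\Sigma^0$. By the Mayer--Vietoris theorem, the summand contributes at most $cD$ in addition to these classes.
\end{itemize}

Let $\mathcal U\subset H^1(Y_k)$ be spanned by the classes supported in the copies of $\widetilde E_J$ that occur in the third case. The forms $b$ and $\omega$ on $\mathcal U$ are computed inside these disjoint copies. As $b$ is non-degenerate on $U$, it follows that $\mathcal U\simeq U^N$ as a cubic space, with
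\begin{equation}\label{eq:N}
N\geq\frac{MD}{5}\,(a_k-a_{k-1}).
\end{equation}
Write $\dim H^1(Y_k)=2D(n-a_k)+\dim\mathcal U+\rho$. The above discussion shows that
\begin{equation}\label{eq:rho}
\rho\leq Da_k+cDa_k+cMDa_{k-1},
\end{equation}
and that $A\cap\mathcal U$ has codimension at most $2D(a_{k+1}-a_k)+\rho$ in $A$. By Proposition \ref{prop:isotropic},
$$
2\dim A\leq\dim\mathcal U-\delta N+4D(a_{k+1}-a_k)+2\rho .
$$
On the other hand, \eqref{eq:half} reads $2\dim A>\dim\mathcal U+\rho-2Da_k$. Therefore
$$
\delta N\leq4Da_{k+1}-2Da_k+\rho .
$$
Substituting \eqref{eq:N} and \eqref{eq:rho} and dividing by $D$, we obtain \eqref{eq:growth}.
\end{proof}

\begin{remark}
The homotopy ribbon assumption is used for \eqref{eq:half}. For an arbitrary locally flat surface, this inequality acquires a term involving $\dim H_1(W_k,Y_k;\FF_\ell)$, which we cannot bound. This is why we do not know whether $\widehat g_4(K_M)=1$.
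\end{remark}

\begin{thebibliography}{BKKPR}
\small
\bibitem[Ba16]{Ba16} S. Baader, \emph{On the stable $4$-genus of knots with indefinite Seifert form}, Comm. Anal. Geom. 24 (2016); arXiv:1408.6091.
\bibitem[BL17]{BL17} S. Baader and L. Lewark, \emph{The stable $4$-genus of alternating knots}, Asian J. Math. 21 (2017); arXiv:1505.03345.
\bibitem[BKKPR]{BKKPR} S. Behrens, B. Kalm\'ar, M. H. Kim, M. Powell and A. Ray (eds.), \emph{The disc embedding theorem}, Oxford University Press, 2021.
\bibitem[CG86]{CG86} A. Casson and C. McA. Gordon, \emph{Cobordism of classical knots}, in: \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986.
\bibitem[Ch10]{Ch10} J. C. Cha, \emph{Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers}, J. Eur. Math. Soc. 12 (2010).
\bibitem[COT04]{COT04} T. Cochran, K. Orr and P. Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. 79 (2004).
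\bibitem[CN20]{CN20} A. Conway and M. Nagel, \emph{Stably slice disks of links}, J. Topol. 13 (2020); arXiv:1901.01393.
\bibitem[CP23]{CP23} A. Conway and M. Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. 27 (2023).
\bibitem[FL18]{FL18} P. Feller and L. Lewark, \emph{On classical upper bounds for slice genera}, Selecta Math. 24 (2018).
\bibitem[FQ90]{FQ90} M. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.
\bibitem[FT05]{FT05} S. Friedl and P. Teichner, \emph{New topologically slice knots}, Geom. Topol. 9 (2005).
\bibitem[Gi82]{Gi82} P. Gilmer, \emph{On the slice genus of knots}, Invent. Math. 66 (1982).
\bibitem[Go21]{Go21} W. T. Gowers, \emph{The slice rank of a direct sum}, preprint, 2021.
\bibitem[KT76]{KT76} L. Kauffman and L. Taylor, \emph{Signature of links}, Trans. Amer. Math. Soc. 216 (1976).
\bibitem[KL05]{KL05} S.-G. Kim and C. Livingston, \emph{Knot mutation: $4$-genus of knots and algebraic concordance}, Pacific J. Math. 220 (2005); arXiv:math/0310100.
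\bibitem[Ko89]{Ko89} K. H. Ko, \emph{A Seifert-matrix interpretation of Cappell and Shaneson's approach to link cobordisms}, Math. Proc. Cambridge Philos. Soc. 106 (1989).
\bibitem[Li10]{Li10} C. Livingston, \emph{The stable $4$-genus of knots}, Algebr. Geom. Topol. 10 (2010), 2191--2202.
\bibitem[Ma03]{Ma03} G. Massuyeau, \emph{Cohomology rings, Rochlin function, linking pairing and the Goussarov--Habiro theory of three-manifolds}, Algebr. Geom. Topol. 3 (2003).
\bibitem[Ma87]{Ma87} S. Matveev, \emph{Generalized surgeries of three-dimensional manifolds and representations of homology spheres}, Mat. Zametki 42 (1987).
\bibitem[MZ15]{MZ15} D. Mirandola and G. Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015).
\bibitem[PP22]{PP22} J. Park and M. Powell, \emph{A ribbon obstruction and derivatives of knots}, Israel J. Math. 250 (2022).
\end{thebibliography}

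\end{document}
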